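\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Open problem}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sp}{\Sigma_{\mu^\perp}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
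\newcommand{\0}{\mathbf{0}}
\newcommand{\as}{\ \text{a.s.}}

\title[Iterated-logarithm constants for convex hulls]{Iterated-logarithm constants for convex hulls of random walks with drift in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50 (Primary), 60D05, 60F15, 52A40, 60B20 (Secondary)}
\keywords{Random walk; convex hull; intrinsic volumes; law of the iterated logarithm; isoperimetric problem; zonoid; circular symplectic ensemble.}

\begin{document}

\begin{abstract}
Cygan, Sandri\'c, \v{S}ebek and Wade proved laws of the iterated logarithm for the intrinsic volumes of the convex hull of a random walk with drift, and evaluated the constant for the area in the plane. We give a variational formula for all of their constants, and evaluate every one in dimension three: the extremal path is a helix for the volume and a planar parabola for the surface area. The second evaluation extends to every dimension under a condition on the covariance. We then show that the natural continuation of these results is false. In high dimensions, helices and all other convex curves miss the volume constant by an exponential factor. As a consequence, Schoenberg's isoperimetric inequality for closed curves fails, in every sufficiently large even dimension, if its convexity hypothesis is dropped.
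\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

At exceptional times, the convex hull of a random walk is much larger than its typical size. A law of the iterated logarithm (LIL) says how much larger, and the constant in such a law is the value of an isoperimetric problem for the shape of the path at those times. For processes without drift, results of this type go back to L\'evy~\cite{levy} and Khoshnevisan~\cite{khoshnevisan}. Walks with drift were treated by Cygan, Sandri\'c, \v{S}ebek and Wade~\cite{cssw}, who found the order of growth of every intrinsic volume. This paper is about the constants.

Let $d \geq 2$, let $Z, Z_1, Z_2, \ldots$ be i.i.d.\ in $\R^d$, and put $S_n := Z_1 + \cdots + Z_n$ and $\cH_n := \hull \{ \0, S_1, \ldots, S_n \}$. Our standing assumption is the following.

\begin{description}
\item[(M)] We have $\Exp ( \| Z \|^2 ) < \infty$ and $\mu := \Exp Z \neq \0$.
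\end{description}

Take the first coordinate axis in the direction of $\mu$, and let $\Sp$ be the covariance matrix of the other $d-1$ coordinates of $Z$. Let $\sigma_1 \geq \cdots \geq \sigma_{d-1} \geq 0$ be the eigenvalues of $\Sp^{1/2}$, and set $\sigma_j := 0$ for $j \geq d$. Write $V_k$ for the $k$th intrinsic volume, so that $V_d$ is the volume and $2V_{d-1}$ the surface area. Theorem~1.1 of~\cite{cssw} states that for $1 \leq k \leq d$ there is a finite constant, depending on the law $\cL_Z$ of $Z$, for which
\begin{equation}
\label{eq:lil}
\limsup_{n \to \infty} \frac{V_k (\cH_n)}{n \, \ell(n)^{k-1}} = \Lambda (d,k,\cL_Z), \as, \qquad \text{where } \ell (n) := \sqrt{2 n \log \log n} .
\end{equation}
The law of large numbers gives $\Lambda(d,1,\cL_Z) = \|\mu\|$. Theorem~1.2 of~\cite{cssw} gives a variational formula when $k=d$, and solves it when $k=d=2$; the planar problem also arises in the large-deviations work of Akopyan and Vysotsky~\cite{av}. For $1<k<d$, the constant is produced by a zero--one law, which does not identify it.

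Our results settle the case $d=3$. For every walk in $\R^3$ that satisfies~(M), we show that the volume and surface area of the hull obey, a.s.,
\begin{equation}
\label{eq:three}
\limsup_{n \to \infty} \frac{V_3 (\cH_n)}{n^2 \log \log n} = \frac{\| \mu \| \sigma_1 \sigma_2}{6 \pi}, \qquad
\limsup_{n \to \infty} \frac{2 V_2 (\cH_n)}{n^{3/2} \sqrt{\log \log n}} = \sqrt{\frac{2}{3}} \, \| \mu \| \sigma_1 .
\end{equation}

The general statements need some notation. Let $\cA_q$ be the set of absolutely continuous $f : [0,1] \to \R^q$ with $f(0) = \0$ and $\| f' \|_2^2 := \int_0^1 \| f'(t) \|^2 \ud t < \infty$, and let $U_q := \{ f \in \cA_q : \| f' \|_2 \leq 1 \}$. Denote the space--time hull of $f$ and its sections by
\[ H(f) := \hull \{ (t,f(t)) : 0 \leq t \leq 1 \}, \qquad H_t (f) := \{ x \in \R^q : (t,x) \in H(f) \}, \]
and, for $k \geq 2$, define
\[ M_k (f) := \int_0^1 V_{k-1} ( H_t (f) ) \ud t, \qquad \lambda_k := \sup_{f \in U_{k-1}} V_k ( H(f) ) \in (0,\infty) . \]
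The planar result of~\cite{cssw} is that $\lambda_2 = 1/\sqrt{12}$, attained by the parabola $\sqrt{3}\, t(1-t)$. Our first theorem characterizes all the constants, and bounds them uniformly in~$d$.

\begin{theorem}
\label{thm:formula}
Suppose that \textup{(M)} holds and $2 \leq k \leq d$. Then~\eqref{eq:lil} holds with
\begin{equation}
\label{eq:formula}
\Lambda (d,k,\cL_Z) = \| \mu \| \sup_{f \in U_{d-1}} M_k \bigl( \Sp^{1/2} f \bigr) .
\end{equation}
Furthermore,
\begin{equation}
\label{eq:bounds}
\lambda_k \, \| \mu \| \sigma_1 \cdots \sigma_{k-1} \leq \Lambda (d,k,\cL_Z) \leq \frac{\sqrt{k}}{(k!)^2} \, \| \mu \| \sigma_1 \cdots \sigma_{k-1} ,
\end{equation}
with equality on the left if $\sigma_k = 0$, and in particular if $k=d$.
\end{theorem}

The second theorem contains the evaluations behind~\eqref{eq:three}.

\begin{theorem}
\label{thm:constants}
Suppose that \textup{(M)} holds.
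\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\lambda_3 = 1/(12\pi)$, so that $\Lambda(3,3,\cL_Z) = \|\mu\| \sigma_1 \sigma_2 /(12 \pi)$.
\item We have $\Lambda (d,2,\cL_Z) = \| \mu \| \sigma_1 / \sqrt{12}$ if $d \leq 3$, and, more generally, whenever
\begin{equation}
\label{eq:condition}
\sigma_2^2 + \bigl( \tfrac{\pi}{2} - 1 \bigr) \sigma_3^2 \leq \sigma_1^2 .
\end{equation}
In every case, $\|\mu\|\sigma_1/\sqrt{12} \leq \Lambda(d,2,\cL_Z) \leq \|\mu\|\sigma_1/\sqrt{3\pi}$.
\end{enumerate}
\end{theorem}

One would like to know $\lambda_d$ for every $d$, and there is an obvious guess. A curve $\gamma:[0,1] \to \R^d$ is \emph{convex} if no hyperplane contains $\gamma(t)$ for more than $d$ values of $t \in (0,1)$. The parabola that attains $\lambda_2$ is convex, and so is the single turn of a helix that attains $\lambda_3$. Among convex curves of given length, those whose hulls have the greatest volume are explicit trigonometric curves, found by Egerv\'ary~\cite{egervary} for arcs in $\R^3$, by Nudel'man~\cite{nudelman} for arcs in higher dimensions, and by Schoenberg~\cite{schoenberg} for closed curves. Schoenberg's theorem says that a closed convex curve of length $L$ in $\R^{2m}$ satisfies
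\begin{equation}
\label{eq:schoenberg}
V_{2m} ( \hull \gamma [0,1] ) \leq \frac{L^{2m}}{(2 \pi m)^m \, m! \, (2m)!} ,
\end{equation}
with equality for $\gamma(t) = ( j^{-1} \cos 2 \pi j t, \, j^{-1} \sin 2 \pi j t )_{1 \leq j \leq m}$. Removing the convexity hypothesis from results of this kind is a long-standing problem; see~\cite{zalgaller,tilli,bmr}. The guess is that convex curves remain optimal among all curves, and in particular that they determine~$\lambda_d$.

Our third theorem disproves this. Let $v_d$ be the supremum of $V_d(\hull \gamma[0,1])$ over all curves in $\R^d$ of length at most~$1$, and let $v_d^\circ$ be the supremum over closed ones. Let $v_d^{\mathrm{cx}}$ and $\lambda_d^{\mathrm{cx}}$ be defined like $v_d$ and $\lambda_d$, but with $\gamma$, respectively $t \mapsto (t,f(t))$, required to be convex.

\begin{theorem}
\label{thm:high}
As $d \to \infty$, the sequences $d^2 \lambda_d^{1/d}$, $d^2 v_d^{1/d}$ and $d^2 (v^\circ_d)^{1/d}$ converge to a common limit $\rho$, and
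\begin{equation}
\label{eq:rho}
\sqrt{2 e^3/\pi} < \rho \leq \sqrt{e^3} .
\end{equation}
The upper limits of $d^2 (\lambda_d^{\mathrm{cx}})^{1/d}$ and $d^2 (v_d^{\mathrm{cx}})^{1/d}$ are at most $\sqrt{2e^3/\pi}$. Hence there is $c>1$ such that $\lambda_d \geq c^d \lambda_d^{\mathrm{cx}}$ and $v_d \geq c^d v_d^{\mathrm{cx}}$ for all large $d$.
\end{theorem}

For $L=1$ and $d=2m$, the $d$th root of the right-hand side of~\eqref{eq:schoenberg} is asymptotic to $d^{-2} \sqrt{2e^3/\pi}$. The strict inequality in~\eqref{eq:rho} therefore has the following consequence.

\begin{corollary}
There is $c>1$ such that, for all large $m$, some closed curve in $\R^{2m}$ violates~\eqref{eq:schoenberg} by a factor of at least $c^m$.
\end{corollary}

\begin{remarks}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item By Theorem~\ref{thm:formula}, the constant depends on $\cL_Z$ only through $\|\mu\|$ and the $\sigma_j$, and it is positive exactly when $\Sp$ has rank at least $k-1$. The proof uses no zero--one law.
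\item The surface-area constant in~\eqref{eq:three} does not involve $\sigma_2$. Even for isotropic increments, a flat limiting hull, with both sides counted, is optimal.
\item The number $v_d$ is the constant in Khoshnevisan's LIL for the volume when the drift is zero; see~\cite{khoshnevisan} and~\cite[Appendix~B]{cssw}. So Theorem~\ref{thm:high} applies to that law too.
\end{enumerate}
\end{remarks}

We do not evaluate $\lambda_d$ for any $d \geq 4$, and our argument gives no explicit dimension in which convex curves fail to be optimal.

\begin{problem}
Find $\rho$, and the least $d$ for which $\lambda_d > \lambda_d^{\mathrm{cx}}$. Decide whether condition~\eqref{eq:condition} can be omitted.
\end{problem}

The paper is organized as follows. Section~\ref{sec:formula} derives Theorem~\ref{thm:formula} from the Strassen-type theorem of~\cite{cssw} and a comparison of hulls with zonoids. Section~\ref{sec:volume} computes $\lambda_3$ by slicing the zonoid. Section~\ref{sec:second} treats $V_2$ by a different method, reducing the problem to an inequality for pairs of subsets of a circle. Section~\ref{sec:high} proves Theorem~\ref{thm:high}; the main step shows that Schoenberg's curve has projections with very large hulls. The estimate for convex curves is in Appendix~\ref{sec:convex}.

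\section{A variational formula for the constants}
\label{sec:formula}

\subsection{Intrinsic volumes under stretching}

Let $G_{j,q}$ be a $j \times q$ matrix of independent standard normal variables. We use Kubota's formula~\cite{schneider} in its Gaussian form: for compact convex $K \subset \R^q$,
\begin{equation}
\label{eq:kubota}
V_j (K) = c_j \Exp V_j ( G_{j,q} K ), \qquad c_j := 1/ \Exp | \det G_{j,j} | .
\end{equation}
The value of $c_j$ is found by taking $K$ to be a unit $j$-cube. If $\chi_j$ is the norm of a standard normal vector in $\R^j$, then Gram--Schmidt orthogonalization gives $c_j \Exp \chi_j = c_{j-1}$.

For $(t,x) \in \R \times \R^{d-1}$ and $\eps>0$, put $D_\eps (t,x) := (t/\eps, x)$.

\begin{lemma}
\label{lem:stretch}
Let $2 \leq k \leq d$. Suppose that compact convex sets $K_n \subset \R^d$ converge to $K$ in the Hausdorff metric, and that $0<\eps_n \to 0$. Then, with $K^t := \{ x : (t,x) \in K \}$,
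\[ \lim_{n \to \infty} \eps_n V_k ( D_{\eps_n} K_n ) = \int_\R V_{k-1} ( K^t ) \ud t . \]
\end{lemma}
\begin{proof}
Rotate $\R^k$ so that the first column of $G_{k,d}$ lies along the first axis. The other columns remain independent and standard normal, so~\eqref{eq:kubota} gives
\[ \eps_n V_k ( D_{\eps_n} K_n ) = c_k \Exp V_k \bigl( \{ ( \chi_k t + \eps_n \langle g, x \rangle, \, G x ) : (t,x) \in K_n \} \bigr) , \]
where $\chi_k$, the standard normal vector $g \in \R^{d-1}$, and $G = G_{k-1,d-1}$ are independent. The volume on the right is at most a constant times $(\chi_k + \|g\| + \|G\|)^k$. By continuity of volume it converges to $\chi_k \int V_{k-1} ( G K^t ) \ud t$. Dominated convergence and~\eqref{eq:kubota} finish the proof.
\end{proof}

\subsection{Hulls and zonoids}

To an absolutely continuous $\gamma : [0,1] \to \R^d$ we associate the zonoid
\[ \cZ (\gamma) := \Bigl\{ \int_0^1 \varphi (t) \gamma'(t) \ud t \; : \; \varphi : [0,1] \to [0,1] \text{ measurable} \Bigr\} . \]
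Let $T_1, T_2, \ldots$ be independent and uniform on $[0,1]$, and write $K | u^\perp$ for the orthogonal projection of $K$ along $u$. We claim no novelty for the next lemma. Estimates with the constant $(d!)^{-2}$ are due to Tilli~\cite{tilli}, and for convex curves the inequality is known to be an equality~\cite{alm}.

\begin{lemma}
\label{lem:zonoid}
For every absolutely continuous $\gamma : [0,1] \to \R^d$,
\[ V_d ( \hull \gamma [0,1] ) \leq \frac{V_d ( \cZ (\gamma) )}{d!} = \frac{1}{(d!)^2} \Exp \bigl| \det ( \gamma'(T_1), \ldots, \gamma'(T_d) ) \bigr| . \]
\end{lemma}
\begin{proof}
The equality is the volume formula for zonoids~\cite{vitale}. The zonoid of a polygonal interpolation of $\gamma$ lies in $\cZ(\gamma)$, so it is enough to prove the inequality for polygonal paths. We use induction on the number of steps, in all dimensions at once, with $V_0 \equiv 1$. A path with no steps is trivial.

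Suppose that a path with hull $K$ and zonoid $\cZ$ is extended by a step $u \neq \0$ from $x \in K$. The volume of the zonoid increases by $\|u\| V_{d-1} ( \cZ | u^\perp )$. If $K$ has interior points, the hull gains a pyramid over each facet $F$ visible from $x+u$. Its height is at most $\langle u, \nu_F \rangle$, where $\nu_F$ is the outer unit normal. So the gain in volume is at most
\[ \frac{1}{d} \sum_F \max ( \langle u, \nu_F \rangle, 0 ) V_{d-1} (F) = \frac{\|u\|}{d} V_{d-1} ( K | u^\perp ) . \]
The bound by the right-hand side extends to degenerate $K$ by approximation. The induction hypothesis for the projected path gives $V_{d-1} (K|u^\perp) \leq V_{d-1} (\cZ|u^\perp)/(d-1)!$, which completes the step.
\end{proof}

We will combine Lemma~\ref{lem:zonoid} with the standard identity
\begin{equation}
\label{eq:gram}
\Exp \bigl[ \det ( X_1, \ldots, X_k )^2 \bigr] = k! \det \Exp [ X_1 X_1^\top ]
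\end{equation}
for i.i.d.\ square-integrable vectors in $\R^k$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\psi_n (t,x) := ( t/n, x/\ell(n) )$. By~\cite[Theorem~3.2]{cssw}, the linearly interpolated $n$-step paths, rescaled by $\psi_n$, are a.s.\ relatively compact in the uniform metric, and their limit points are the paths $t \mapsto ( \|\mu\| t, \Sp^{1/2} f(t) )$ with $f \in U_{d-1}$. Hence $K_n := \psi_n (\cH_n)$ is a.s.\ relatively compact, and its limit points are the hulls of those paths. With $\eps_n := \ell(n)/n$, homogeneity gives
\[ \frac{V_k (\cH_n)}{n \, \ell(n)^{k-1}} = \eps_n V_k ( D_{\eps_n} K_n ) . \]
Applying Lemma~\ref{lem:stretch} along convergent subsequences proves~\eqref{eq:lil} with the constant~\eqref{eq:formula}.

Choose coordinates in which $\Sp^{1/2} f = ( \sigma_1 f_1, \ldots, \sigma_{d-1} f_{d-1} )$. If $\sigma_j f_j = 0$ for all $j \geq k$, then
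\[ M_k ( \Sp^{1/2} f ) = \sigma_1 \cdots \sigma_{k-1} V_k \bigl( H ( f_1, \ldots, f_{k-1} ) \bigr) . \]
This gives the lower bound in~\eqref{eq:bounds}, and equality when $\sigma_k = 0$.

For the upper bound, take $f \in U_{d-1}$, and let $Q$ be the parallelotope spanned by $f'(T_i) - f'(T_k)$, $1 \leq i < k$. With $G = G_{k-1,d-1}$ independent of the $T_i$, Lemma~\ref{lem:zonoid} and two uses of~\eqref{eq:kubota} give
\begin{align*}
M_k ( \Sp^{1/2} f ) = c_{k-1} \Exp V_k \bigl( H ( G \Sp^{1/2} f ) \bigr)
& \leq \frac{c_{k-1}}{(k!)^2} \Exp V_{k-1} ( G \Sp^{1/2} Q ) \\
& \leq \frac{\sigma_1 \cdots \sigma_{k-1}}{(k!)^2} \Exp V_{k-1} (Q) .
\end{align*}
Let $C$ be the covariance matrix of $f'(T_1)$, so $\tr C \leq 1$. By the Cauchy--Binet formula, $V_{k-1}(Q)^2$ is the sum, over sets $I$ of $k-1$ coordinates, of the squared determinants of the vectors $(1, f'_I(T_i))$, $1 \leq i \leq k$. Thus~\eqref{eq:gram} yields
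\[ \Exp [ V_{k-1} (Q)^2 ] = k! \sum_{|I| = k-1} \det C_{I,I} \leq k! \, \frac{(\tr C)^{k-1}}{(k-1)!} \leq k , \]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Evaluating the volume constant in three dimensions}
\label{sec:volume}

Our lower bounds, here and in Section~\ref{sec:high}, come from closed curves.

\begin{lemma}
\label{lem:bridge}
If $f \in \cA_{d-1}$ and $f(1) = \0$, then $V_d ( H(f) ) \geq \frac{1}{d} V_{d-1} ( \hull f[0,1] )$.
\end{lemma}
\begin{proof}
The convex set $H(f)$ contains $[0,1] \times \{ \0 \}$ and projects onto $K := \hull f[0,1]$. So, for $s \in [0,1]$, its fibre over each point of $(1-s) K$ has length at least $s$. Hence $V_d (H(f)) \geq \int_0^1 V_{d-1} ( (1-s) K ) \ud s = V_{d-1}(K)/d$.
\end{proof}

Write $e_\theta := (\cos \theta, \sin \theta)$.

\begin{proof}[Proof of Theorem~\ref{thm:constants}(i)]
The circle $f(t) = \frac{1}{2\pi} ( \sin 2 \pi t, 1 - \cos 2 \pi t )$ belongs to $U_2$ and encloses area $1/(4\pi)$. Lemma~\ref{lem:bridge} gives $\lambda_3 \geq 1/(12\pi)$.

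Now take any $f \in U_2$. Replacing $f(t)$ by $f(t) - t f(1)$ shears $H(f)$ and does not increase $\|f'\|_2$, so we may assume that $f(1) = \0$. For $s \in [0,1]$, the section at first coordinate $s$ of the zonoid of $t \mapsto (t,f(t))$ is
\[ \cZ^s = \Bigl\{ \int_0^1 \varphi f' \; : \; 0 \leq \varphi \leq 1, \ \int_0^1 \varphi = s \Bigr\} . \]
Its support function in direction $e_\theta$ is $h(s,\theta) = \int_0^s q_\theta$, where $q_\theta$ is the non-increasing rearrangement of $\langle e_\theta, f' \rangle$. As $h(0,\theta) = h(1,\theta) = 0$, Wirtinger's inequality gives
\[ \int_0^1 h(s,\theta)^2 \ud s \leq \frac{1}{\pi^2} \int_0^1 q_\theta(s)^2 \ud s = \frac{1}{\pi^2} \int_0^1 \langle e_\theta, f'(t) \rangle^2 \ud t . \]
The choice $\varphi \equiv s$ shows that $\0 \in \cZ^s$. The radial function of $\cZ^s$ is at most its support function, so $V_2 (\cZ^s) \leq \frac12 \int_0^{2\pi} h(s,\theta)^2 \ud \theta$. By Lemma~\ref{lem:zonoid},
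\[ V_3 ( H(f) ) \leq \frac16 \int_0^1 V_2 ( \cZ^s ) \ud s \leq \frac{1}{12 \pi^2} \int_0^1 \int_0^{2\pi} \langle e_\theta, f'(t) \rangle^2 \ud \theta \ud t = \frac{\| f' \|_2^2}{12 \pi} . \]
So $\lambda_3 = 1/(12\pi)$, and Theorem~\ref{thm:formula} gives the value of $\Lambda(3,3,\cL_Z)$.
\end{proof}

\section{Evaluating the constant for the second intrinsic volume}
\label{sec:second}

\subsection{The isoperimetric inequality}

Theorem~\ref{thm:constants}(ii) rests on the following sharp inequality.

\begin{proposition}
\label{prop:planar}
For every $f \in \cA_2$, we have $M_2 (f) \leq \| f' \|_2 / \sqrt{12}$.
\end{proposition}

We first express $M_2$ in terms of concave majorants. For $\phi \in \cA_1$ with least concave majorant $\bar\phi$, let $A^+ (\phi) := \int_0^1 ( \bar\phi - \phi )$. The functional $A^+$ is convex, positively homogeneous, and continuous in the uniform norm. For $f \in \cA_q$, the support function of $H_t (f)$ at $x$ is the value at $t$ of the least concave majorant of $\langle x, f \rangle$. So, if $g$ is standard normal in $\R^q$, the case $j=1$ of~\eqref{eq:kubota} gives
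\begin{equation}
\label{eq:M2}
M_2 (f) = \sqrt{2\pi} \, \Exp A^+ ( \langle g, f \rangle ) .
\end{equation}
When $q=2$, this equals $\frac12 \int_0^{2\pi} A^+ ( \langle e_\theta, f \rangle ) \ud \theta$.

Given a partition $\Pi$ of $[0,1]$ into finitely many intervals, let $\xi_\Pi (y)$ be $y$ minus the midpoint of the interval containing $y$. Let $\phi_\Pi$ be the linear interpolation of $\phi$ between the endpoints of the intervals. Integration by parts shows that
\begin{equation}
\label{eq:dual}
\int_0^1 \xi_\Pi \, \phi' = \int_0^1 ( \phi_\Pi - \phi ) \leq A^+ (\phi) .
\end{equation}
If $\phi$ is piecewise linear, equality holds for the partition $\Pi(\phi)$ into the maximal intervals on which $\bar\phi$ is affine.

\subsection{An inequality for subsets of the circle}

For measurable $B \subseteq [0,2\pi)$ of Lebesgue measure $|B|$, define
\[ \zeta (B) := \frac12 \int_B e_\theta \ud \theta \in \R^2, \qquad w(B) := \bigl( \zeta(B), \tfrac12 \sin |B| \bigr) \in \R^3 . \]
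Among sets of given measure, an arc centred at a direction maximizes the component of $\zeta$ in that direction. Hence
\begin{equation}
\label{eq:arc}
\| \zeta (B) \| \leq \sin ( |B|/2 ), \text{ with equality for arcs.}
\end{equation}
Only $\zeta$ appears in our problem, but the next lemma is false for $\zeta$ alone; the third coordinate of $w$ is chosen to make it true.

\begin{lemma}
\label{lem:circle}
Let $B_1, B_2 \subseteq [0,2\pi)$ be measurable, and let $B_0 := B_1 \cap B_2$. Then
\begin{equation}
\label{eq:circle}
\langle w(B_0), w(B_1) \rangle + \langle w(B_0), w(B_2) \rangle - \langle w(B_1), w(B_2) \rangle \leq 1 .
\end{equation}
\end{lemma}
\begin{proof}
Partition the circle into $E_0 := B_0$, $E_1 := B_1 \setminus B_0$, $E_2 := B_2 \setminus B_0$ and the remainder $E_3$. Put $a_i := |E_i|/2$ and $z_i := \zeta (E_i)$, so that $\sum_i a_i = \pi$ and $\sum_i z_i = \0$. Also put
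\[ J := \| z_0 \|^2 - \langle z_1, z_2 \rangle, \qquad s := \sin a_1 \sin a_2 \geq 0, \qquad \omega := 2a_0 + a_1 + a_2 . \]
The first two coordinates of $w$ contribute $J$ to the left-hand side of~\eqref{eq:circle}. Since $\frac12 \sin |B_i| - \frac12 \sin |B_0| = \sin a_i \cos (2a_0+a_i)$ for $i=1,2$, the third contributes
\[ \sin^2 a_0 \cos^2 a_0 - s \cos ( 2a_0 + a_1 ) \cos ( 2a_0 + a_2 ) = \sin^2 a_0 \cos^2 a_0 - s ( s + \cos 2a_0 \cos \omega ) . \]
Thus~\eqref{eq:circle} is equivalent to
\begin{equation}
\label{eq:goal}
J - \sin^2 a_0 - s ( s + \cos 2a_0 \cos \omega ) \leq \cos^4 a_0 .
\end{equation}
This follows from~\eqref{eq:arc} if $a_1 a_2 = 0$, so suppose that $a_1, a_2 > 0$.

\emph{Case 1: $a_0 \leq a_3$.} Here $0 \leq 2a_0 \leq \omega \leq \pi$. Let $s_\pm := \sin^2 ( \omega/2 \pm a_0 )$. Then
\[ s_+ + s_- = 1 - \cos 2a_0 \cos \omega, \qquad s_+ - s_- = \sin 2a_0 \sin \omega \geq 0 , \]
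and $s \leq \sin^2 ( (a_1+a_2)/2 ) = s_-$. By~\eqref{eq:arc}, $J \leq \sin^2 a_0 + s$. So the left-hand side of~\eqref{eq:goal} is at most
\[ s ( s_+ + s_- - s ) \leq s_+ s_- = \bigl( \sin^2 (\omega/2) - \sin^2 a_0 \bigr)^2 \leq \cos^4 a_0 . \]

\emph{Case 2: $a_0 > a_3$.} Use a star to denote the configuration with the same $a_i$ in which $E_0, E_2, E_3, E_1$ are consecutive arcs. We claim that $J \leq J^*$. Consider the points
\[ P_1 := \0, \qquad P_2 := z_0, \qquad P_3 := z_0 + z_2, \qquad P_4 := -z_1 , \]
and let $\delta_{ij} := \| P_i - P_j \|^2$. Each difference $P_i - P_j$ is, up to sign, the value of $\zeta$ on a union of the $E_l$ which is an arc in the starred configuration. Hence $\delta_{ij} \leq \delta^*_{ij}$, by~\eqref{eq:arc}. Expanding the squares gives
\[ 2J = \delta_{12} + \delta_{13} + \delta_{24} - \delta_{34} . \]

The points $P_1^*, \ldots, P_4^*$ lie in this order on a circle. The diagonals of this quadrilateral meet at a point
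\[ O = (1-p) P_1^* + p P_3^* = (1-q) P_2^* + q P_4^*, \qquad p, q \in (0,1] . \]
By similar triangles,
\[ \frac{\| O - P_4^* \|}{\| O - P_1^* \|} = \frac{\| O - P_3^* \|}{\| O - P_2^* \|} = \frac{\sin a_3}{\sin a_0} \leq 1 , \]
the inequality holding because $a_3 < a_0 < \pi - a_3$. (If $a_3=0$, then $O = P_3^* = P_4^*$.) With $l_i := \| O - P_i^*\|$, it follows that $p \geq l_1/(l_1+l_2)$ and $q \geq l_2/(l_1+l_2)$, so $p + q \geq 1$. Now let
\begin{align*}
R & := \| (1-p) P_1 + p P_3 - (1-q) P_2 - q P_4 \|^2 \\
& = (1-p)(1-q) \delta_{12} + (1-p) q \, \delta_{14} + p (1-q) \delta_{23} + pq \, \delta_{34} \\
& \qquad - p(1-p) \delta_{13} - q(1-q) \delta_{24} .
\end{align*}
In $2J + R/(pq)$, the coefficient of $\delta_{34}$ is zero, those of $\delta_{13}$ and $\delta_{24}$ are $(p+q-1)/q$ and $(p+q-1)/p$, and the other three are clearly non-negative. Therefore
\[ 2J \leq 2J + \frac{R}{pq} \leq 2J^* + \frac{R^*}{pq} = 2J^* , \]
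as claimed. The angle between the midpoints of the arcs $E_1^*$ and $E_2^*$ is $\omega$, so $J^* = \sin^2 a_0 - s \cos \omega$. The left-hand side of~\eqref{eq:goal} is thus at most
\[ s ( - 2 \cos^2 a_0 \cos \omega - s ) \leq s ( 2 \cos^2 a_0 - s ) \leq \cos^4 a_0 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
By approximation we may take $f$ to be piecewise linear. Let $\Pi_\theta := \Pi ( \langle e_\theta, f \rangle )$. For $x,y \in (0,1)$, let $B_{xy}$ be the set of $\theta$ for which $x$ and $y$ lie in the interior of the same interval of $\Pi_\theta$. Then $B_{xz} = B_{xy} \cap B_{yz}$ for $x<y<z$, and, for a.e.~$y$,
\[ \xi_{\Pi_\theta} (y) = \frac12 \int_0^1 \sgn (y-x) \mathbf{1} \{ \theta \in B_{xy} \} \ud x . \]
By~\eqref{eq:M2} and the case of equality in~\eqref{eq:dual},
\[ M_2 (f) = \int_0^1 \langle f'(y), \Phi (y) \rangle \ud y, \quad \text{where } \Phi (y) := \frac12 \int_0^1 \sgn (y-x) \zeta ( B_{xy} ) \ud x . \]
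Define $\Psi$ like $\Phi$, with $w_{xy} := w(B_{xy})$ in place of $\zeta(B_{xy})$. Then $\Phi$ consists of the first two coordinates of $\Psi$. Writing $\| \Psi \|_2^2$ as a triple integral and ordering the three variables, we obtain
\[ \| \Phi \|_2^2 \leq \| \Psi \|_2^2 = \frac12 \int_{x<y<z} \bigl[ \langle w_{xz}, w_{xy} \rangle + \langle w_{xz}, w_{yz} \rangle - \langle w_{xy}, w_{yz} \rangle \bigr] \ud x \ud y \ud z . \]
(This is a vector form of the classical identity relating the scores of a tournament to its cyclic triples.) By Lemma~\ref{lem:circle}, the right-hand side is at most $\frac12 \cdot \frac16$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Passing to higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:constants}(ii)]
The lower bound is~\eqref{eq:bounds} with $\lambda_2 = 1/\sqrt{12}$. For $d \leq 3$, the matching upper bound follows from~\eqref{eq:formula} and Proposition~\ref{prop:planar}, since $\| \Sp^{1/2} f' \|_2 \leq \sigma_1$ for $f \in U_{d-1}$. So let $q := d-1 \geq 3$, and take $h \in \cA_q$.

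By~\eqref{eq:kubota} with $j=1$, we have $\Exp V_1 ( G_{2,q} K ) = \sqrt{\pi/2} \, V_1 (K)$ for compact convex $K \subset \R^q$. Proposition~\ref{prop:planar} then gives
\[ M_2 (h) = \sqrt{2/\pi} \, \Exp M_2 ( G_{2,q} h ) \leq \frac{\Exp \| G_{2,q} h' \|_2}{\sqrt{6\pi}} \leq \frac{\| h' \|_2}{\sqrt{3\pi}} , \]
which proves the upper bound that holds in every case.

We need a second estimate. Let $g_0, g_1, \ldots, g_q$ be independent standard normal variables, and put $X := \sum_{i=2}^q g_i h_i$. Then $X$ has the same law as $\sgn (g_0) X$, which is the conditional mean of $\sqrt{\pi/2} \, g_0 X$ given $\sgn g_0$ and $g_1, \ldots, g_q$. By~\eqref{eq:M2} and Jensen's inequality,
\[ M_2 (h) \leq \sqrt{2\pi} \, \Exp A^+ \bigl( g_1 h_1 + g_0 \sqrt{\pi/2} \, X \bigr) = \Exp M_2 \bigl( ( h_1, \sqrt{\pi/2} \, X ) \bigr) . \]
Applying Proposition~\ref{prop:planar} inside the expectation, we get
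\begin{equation}
\label{eq:weighted}
12 M_2 (h)^2 \leq \| h_1' \|_2^2 + \frac{\pi}{2} \sum_{i \geq 2} \| h_i' \|_2^2 .
\end{equation}

Now assume~\eqref{eq:condition}, take $\Sp^{1/2}$ diagonal, and fix a piecewise linear $f \in U_q$. Let $g := (g_1, \ldots, g_q)$ and $\Pi := \Pi ( \langle g, \Sp^{1/2} f \rangle )$, and put
\[ \Phi_i := \sqrt{2\pi} \, \Exp [ g_i \xi_\Pi ], \qquad x_i := 12 \| \Phi_i \|_2^2 . \]
By~\eqref{eq:M2} and~\eqref{eq:dual},
\begin{equation}
\label{eq:support}
\sum_{i=1}^q \int_0^1 \Phi_i h_i' \leq M_2 (h) \text{ for all } h \in \cA_q, \text{ with equality for } h = \Sp^{1/2} f .
\end{equation}
Taking $h' = ( \Phi_1, \Phi_2, 0, \ldots, 0 )$ and using Proposition~\ref{prop:planar} gives $x_1 + x_2 \leq 1$. Taking $h' = ( \Phi_1, \frac{2}{\pi} \Phi_2, \ldots, \frac{2}{\pi} \Phi_q )$ and using~\eqref{eq:weighted} gives $x_1 + \frac{2}{\pi} \sum_{i \geq 2} x_i \leq 1$. By the equality in~\eqref{eq:support} and the Cauchy--Schwarz inequality,
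\begin{align*}
12 M_2 ( \Sp^{1/2} f )^2 \leq \sum_{i=1}^q \sigma_i^2 x_i
& \leq ( \sigma_2^2 - \sigma_3^2 ) ( x_1 + x_2 ) + \frac{\pi}{2} \sigma_3^2 \Bigl( x_1 + \frac{2}{\pi} \sum_{i \geq 2} x_i \Bigr) \\
& \qquad + \Bigl( \sigma_1^2 - \sigma_2^2 - \bigl( \tfrac{\pi}{2} - 1 \bigr) \sigma_3^2 \Bigr) x_1 .
\end{align*}
The three coefficients on the right are non-negative and sum to $\sigma_1^2$, and each multiplies a quantity that is at most~$1$. Hence $M_2 ( \Sp^{1/2} f ) \leq \sigma_1/\sqrt{12}$. Since piecewise linear functions are dense in $U_q$, the result follows from~\eqref{eq:formula}.
\end{proof}

\section{The volume constant in high dimensions}
\label{sec:high}

\subsection{Existence of the growth rate}

Define
\[ b_d := d^d \, d! \, v_d = \sup \{ d! \, V_d ( \hull \gamma [0,1] ) : \gamma \text{ has length at most } d \} . \]

\begin{lemma}
\label{lem:rate}
The sequences $d^2 \lambda_d^{1/d}$, $d^2 v_d^{1/d}$ and $d^2 (v_d^\circ)^{1/d}$ all converge to $\rho := e \sup_d b_d^{1/d}$, and $\rho \leq \sqrt{e^3}$.
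\end{lemma}
\begin{proof}
Every curve in $U_d$ has length at most~$1$. Conversely, a curve of length at most~$1$ lies in $U_d$ once it is translated and parametrized at constant speed. For $\gamma \in U_d$, the matrix $\int_0^1 \gamma' \gamma'^\top$ has trace at most $1$, and so has determinant at most $d^{-d}$. Lemma~\ref{lem:zonoid} and~\eqref{eq:gram} therefore give $b_d \leq ( d^d/d! )^{1/2} \leq e^{d/2}$.

Take a curve in $\R^j$ ending at $\0$ and a curve in $\R^k$ starting at $\0$, with hulls $K$ and $K'$. Their concatenation in $\R^j \times \R^k$ has a hull of volume $\binom{j+k}{j}^{-1} V_j (K) V_k (K')$. Thus $b_{j+k} \geq b_j b_k$, and Fekete's lemma shows that $b_d^{1/d}$ converges to its supremum. By Stirling's formula, $d^2 v_d^{1/d} \to \rho$.

The other two limits follow from the inequalities
\begin{equation}
\label{eq:compare}
\frac{v_d}{ed} \leq v_d^\circ \leq v_d, \qquad \frac{v^\circ_{d-1}}{d} \leq \lambda_d \leq \sqrt{ed} \, v_d .
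\end{equation}
For the first, contract a curve of length at most $1$ by the factor $1/d$ in the direction of the chord joining its ends. Closing it up gives a curve of length at most $1+1/d$, which we then rescale. The second is trivial, and the third is Lemma~\ref{lem:bridge}. For the fourth, note that $t \mapsto ( d^{-1/2} t, (1-1/d)^{1/2} f(t) )$ lies in $U_d$ whenever $f \in U_{d-1}$.
\end{proof}

To prove the strict inequality in~\eqref{eq:rho}, it is now enough to find a single $d$ for which $b_d > (2e/\pi)^{d/2}$.

\subsection{Projections of Schoenberg's curve}

Let $K_m \subset \R^{2m}$ be the convex hull of
\[ \gamma (t) := \Bigl( \frac{\sqrt{2}}{2 \pi j} \cos 2 \pi j t, \ \frac{\sqrt{2}}{2 \pi j} \sin 2 \pi j t \Bigr)_{1 \leq j \leq m}, \qquad 0 \leq t \leq 1 . \]
The coordinates of $\gamma'$ are orthonormal in $L^2[0,1]$, and $\gamma$ has length $\sqrt{2m}$. The case of equality in~\eqref{eq:schoenberg} reads
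\begin{equation}
\label{eq:volume-Km}
(2m)! \, V_{2m} (K_m) = \frac{1}{\pi^m \, m!} .
\end{equation}
Define
\[ r_m := \max_{\| u \| = 1} \frac{V_{2m-1} ( K_m | u^\perp )}{2m \, V_{2m} (K_m)} . \]

\begin{proposition}
\label{prop:projection}
We have $r_m / \sqrt{m} \to \infty$ as $m \to \infty$.
\end{proposition}

The proof uses the \emph{circular symplectic ensemble}: random points $z_1, \ldots, z_m$ on the unit circle with joint density proportional to $\prod_{j<k} |z_j - z_k|^4$. Put
\[ p(s) := \prod_{j=1}^m | e^{2 \pi i s} - z_j |^2 . \]
We need two known facts. The moment formula of Keating and Snaith~\cite{ks} gives, for every $s$,
\begin{equation}
\label{eq:moment}
\Exp p(s) = \prod_{j=0}^{m-1} \frac{\Gamma(1+2j) \Gamma(3+2j)}{\Gamma(2+2j)^2} = \prod_{j=1}^m \frac{2j}{2j-1} \leq 2 \sqrt{m} .
\end{equation}
By a theorem of Jiang and Matsumoto~\cite[Theorem~2]{jm}, for fixed $L \in \N$, as $m \to \infty$,
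\begin{equation}
\label{eq:clt}
\Bigl( \sum_{j=1}^m z_j^l \Bigr)_{1 \leq l \leq L} \text{ converges in law to } \bigl( \sqrt{l/2} \, N_l \bigr)_{1 \leq l \leq L} ,
\end{equation}
where the $N_l$ are independent standard complex normal variables, with $\Exp |N_l|^2 = 1$.

The ensemble enters through Carath\'eodory's description of the boundary of $K_m$, which also underlies~\cite{schoenberg}.

\begin{lemma}
\label{lem:ensemble}
For a unit vector $u \in \R^{2m}$, let $\psi := \langle u, \gamma' \rangle$. Then
\[ \frac{V_{2m-1} ( K_m | u^\perp )}{2m \, V_{2m} (K_m)} = \frac{\Exp \bigl| \int_0^1 p' \psi \bigr|}{2 \Exp \int_0^1 p} . \]
\end{lemma}
\begin{proof}
Supporting hyperplanes of $K_m$ correspond to non-negative trigonometric polynomials of degree at most $m$ that vanish somewhere but not identically. Such a polynomial has at most $m$ distinct zeros in a period, and any $m$ points can occur as its zeros. Also, any $2m+1$ distinct points of the curve are affinely independent. So, apart from a set of surface measure zero, $\partial K_m$ is parametrized injectively by
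\[ x = \sum_{j=1}^m a_j \gamma (t_j), \qquad 0 < t_1 < \cdots < t_m < 1, \quad a_j > 0, \quad \sum_{j=1}^m a_j = 1 . \]
Use the $t_j$ and $a_1, \ldots, a_{m-1}$ as coordinates. The partial derivatives of $x$ are $a_j \gamma'(t_j)$ for $j \leq m$, and $\gamma(t_j) - \gamma(t_m)$ for $j<m$. Let $J$ be the surface Jacobian and $\nu$ the outer unit normal. Then $J \langle \nu, x - \gamma(s) \rangle$ is the absolute determinant of these $2m-1$ vectors together with $\gamma(s) - \gamma(t_m)$. That is,
\begin{align}
J \langle \nu, x - \gamma (s) \rangle
& = a_1 \cdots a_m \left| \det \begin{pmatrix} 1 & 1 & 0 & \cdots & 1 & 0 \\ \gamma(s) & \gamma(t_1) & \gamma'(t_1) & \cdots & \gamma(t_m) & \gamma'(t_m) \end{pmatrix} \right| \nonumber \\
& = W p(s) , \label{eq:jacobian}
\end{align}
where $z_j = e^{2\pi i t_j}$ and $W := C_m \, a_1 \cdots a_m \prod_{j<k} |z_j - z_k|^4$ for a constant $C_m > 0$. The last step is the confluent Vandermonde formula, after a change of basis to $e^{2\pi i l t}$, $|l| \leq m$.

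Integrating~\eqref{eq:jacobian} over $s$ gives $J \langle \nu, x \rangle = W \int_0^1 p$. Differentiating it in $s$ and integrating against $\psi$ gives $J \langle \nu, u \rangle = - W \int_0^1 p' \psi$. It remains to substitute these expressions into the surface integrals
\[ 2m \, V_{2m} (K_m) = \int_{\partial K_m} \langle \nu, x \rangle, \qquad V_{2m-1} ( K_m | u^\perp ) = \frac12 \int_{\partial K_m} | \langle \nu, u \rangle | . \]
The integrals over the $a_j$ cancel in the ratio.
\end{proof}

The highest Fourier coefficients of $p$ will be described, in the limit, by the random analytic function
\[ F(x) := \exp \Bigl( \sum_{l \geq 1} \sqrt{2/l} \, N_l x^l \Bigr) = \sum_{l \geq 0} \eta_l x^l, \qquad |x| < 1 . \]
This is an instance of the holomorphic multiplicative chaos of~\cite{nps}. We need only an elementary property: near the unit circle, its values at separated points take their first moments from almost disjoint events.

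\begin{lemma}
\label{lem:chaos}
The supremum of $\Exp | \sum_l \beta_l \eta_l |$ over finitely supported real sequences with $\sum_l \beta_l^2 = 1$ is infinite.
\end{lemma}
\begin{proof}
The field $\log |F|$ is centred and Gaussian, with covariance $- \log | 1 - x \bar y |$. Hence, for $|x| = |y| = r < 1$,
\[ \Exp |F(x)| = (1-r^2)^{-1/2}, \qquad \Exp |F(x) F(y)|^{1/2} = (1-r^2)^{-1/4} | 1 - x \bar y |^{-1/4} . \]
For any complex numbers $y_1, \ldots, y_n$,
\[ \Bigl| \sum_j y_j \Bigr| \geq 2 \max_j |y_j| - \sum_j |y_j| \geq \sum_j |y_j| - 2 \sum_{j<k} |y_j y_k|^{1/2} . \]
Fix $n$ and take $y_j = F ( r e^{2 \pi i j/n} )$, so that $\sum_j y_j = n \sum_{l \geq 0} r^{nl} \eta_{nl}$. As $r \uparrow 1$, we obtain
\[ \Exp \Bigl| \sum_{l \geq 0} \sqrt{1 - r^{2n}} \, r^{nl} \eta_{nl} \Bigr| \geq \sqrt{1 - r^{2n}} \Bigl[ (1-r^2)^{-1/2} - O \bigl( (1-r^2)^{-1/4} \bigr) \Bigr] \longrightarrow \sqrt{n} . \]
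The weights on the left have squares summing to~$1$. For fixed $r$ the series converges in $L^1$, since Cauchy's formula gives $\Exp |\eta_l| \leq s^{-l} (1-s^2)^{-1/2}$ for any $s \in (r,1)$. So we may truncate and renormalize with arbitrarily small loss. As $n$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:projection}]
Define $\eta_{l,m}$ by
\[ \sum_{l=0}^{2m} \eta_{l,m} x^l = \prod_{j=1}^m ( 1 - z_j x )^2 = \exp \Bigl( - \sum_{l \geq 1} \frac{2 x^l}{l} \sum_{j=1}^m z_j^l \Bigr), \qquad |x|<1 . \]
Each $\eta_{l,m}$ is a polynomial, not depending on $m$, in the first $l$ power sums of the $z_j$. By~\eqref{eq:clt}, $(\eta_{l,m})_{l \leq L}$ converges in law to $(\eta_l)_{l \leq L}$ for each fixed $L$. Since $|z - z_j|^2 = - (z/z_j) ( 1 - z_j/z )^2$ for $|z|=1$, we have
\[ p(s) = \tau \sum_{l=0}^{2m} \eta_{l,m} e^{2 \pi i (m-l) s}, \qquad \text{where } \tau := \prod_{j=1}^m ( - \bar z_j ) . \]

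Fix real $\beta_0, \ldots, \beta_L$ with $\sum_l \beta_l^2 = 1$, and let $m > L$. For $\alpha \in [0,2\pi)$, the function
\[ \psi_\alpha (s) := \sqrt{2} \sum_{l=0}^L \beta_l \cos \bigl( 2 \pi (m-l) s - \alpha \bigr) \]
equals $\langle u, \gamma'(s) \rangle$ for some unit vector $u$, and
\[ \int_0^1 p' \psi_\alpha = 2 \sqrt{2} \, \pi \operatorname{Re} \Bigl( i \tau e^{i\alpha} \sum_{l=0}^L (m-l) \beta_l \eta_{l,m} \Bigr) . \]
Apply Lemma~\ref{lem:ensemble} and~\eqref{eq:moment}, and average over $\alpha$. Since $|\tau|=1$ and $|\cos|$ has mean $2/\pi$,
\[ \frac{r_m}{\sqrt{m}} \geq \sqrt{2} \, \Exp \Bigl| \sum_{l=0}^L \Bigl( 1 - \frac{l}{m} \Bigr) \beta_l \eta_{l,m} \Bigr| . \]
Fatou's lemma gives $\liminf_{m \to \infty} r_m/\sqrt{m} \geq \sqrt{2} \, \Exp | \sum_l \beta_l \eta_l |$. By Lemma~\ref{lem:chaos}, the right-hand side can be made arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
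Let $u$ attain the maximum defining $r_m$, and let $f$ be the projection of $\gamma - \gamma(0)$ onto $u^\perp \cong \R^{2m-1}$. Then $f(1) = \0$ and $\| f' \|_2^2 = 2m-1$, so the curve $t \mapsto \sqrt{2m} \, ( t, f(t) )$ has length at most $2m$. By Lemma~\ref{lem:bridge}, \eqref{eq:volume-Km} and Stirling's formula,
\[ b_{2m} \geq (2m)^m (2m-1)! \, V_{2m-1} ( K_m | u^\perp ) = \frac{(2m)^m \, r_m}{\pi^m \, m!} \sim \Bigl( \frac{2e}{\pi} \Bigr)^m \frac{r_m}{\sqrt{2 \pi m}} . \]
Proposition~\ref{prop:projection} shows that $b_{2m} > (2e/\pi)^m$ for large $m$, and Lemma~\ref{lem:rate} then gives~\eqref{eq:rho}.

The bound on $v_d^{\mathrm{cx}}$ is Lemma~\ref{lem:convex} below. The linear map used for the last inequality in~\eqref{eq:compare} preserves convexity of curves, so $\lambda_d^{\mathrm{cx}} \leq \sqrt{ed} \, v_d^{\mathrm{cx}}$, and the bound on $\lambda_d^{\mathrm{cx}}$ follows. Any $c$ with $1 < c < \rho / \sqrt{2e^3/\pi}$ has the stated property.
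\end{proof}

\appendix

\section{The growth rate for convex curves}
\label{sec:convex}

The following estimate is weaker than the sharp results of~\cite{nudelman,schoenberg}, but it treats all dimensions at once and suffices for our purpose.

\begin{lemma}
\label{lem:convex}
We have
\[ ( d! \, v_d^{\mathrm{cx}} )^2 \leq d^{-d} \prod_{j=1}^d \frac{4}{(2j-1)\pi} , \]
and consequently $\limsup_{d \to \infty} d^2 ( v_d^{\mathrm{cx}} )^{1/d} \leq \sqrt{2e^3/\pi}$.
\end{lemma}
\begin{proof}
Let $\gamma \in U_d$ be convex and parametrized at constant speed. The volume formula of Karlin and Studden (see~\cite[Theorem~3.4]{alm}, applied to compact subintervals of $(0,1)$) says that
\[ d! \, V_d ( \hull \gamma [0,1] ) = \Bigl| \int_{t_1 < \cdots < t_d} \det ( \gamma'(t_1), \ldots, \gamma'(t_d) ) \ud t_1 \cdots \ud t_d \Bigr| . \]
Let $A := \int_0^1 \int_0^1 \sgn (t-s) \gamma'(s) \gamma'(t)^\top \ud s \ud t$ and $y := \gamma(1)$. By de Bruijn's formula~\cite{debruijn}, the last integral over $t_1<\cdots<t_d$ is the Pfaffian of $A$ if $d$ is even, and of $A$ bordered by $y$ if $d$ is odd. In both cases its square is
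\[ \det ( A + y y^\top ) = \det \Bigl( 2 \int_{s<t} \gamma'(s) \gamma'(t)^\top \ud s \ud t \Bigr) . \]
This is $\det \int_0^1 \gamma' \gamma'^\top$, which is at most $d^{-d}$, times the determinant of the compression of twice the Volterra operator to the span of the coordinates of $\gamma'$. The determinant of a $d$-dimensional compression is at most the product of the $d$ largest singular values. For the Volterra operator on $L^2[0,1]$, the singular values are $2/((2j-1)\pi)$, $j \in \N$. This proves the inequality, and Stirling's formula gives the consequence.
\end{proof}

\end{document}
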